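# On Extendability of an Arbitrary Canonical Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wahl proved that a canonical curve with non-surjective Gaussian map is extendable, provided that its Clifford index is at least 3 and $H^1(\mathcal I_C^2(k))=0$ for $k\ge3$. We decide extendability with neither hypothesis.

**Theorem.** *Wahl's criterion holds for all canonical curves of genus $g$ if and only if $g\le16$. In every genus it can fail only for tetragonal curves which are not bielliptic.*

For these curves, extensions correspond to bi-anticanonical contact curves of the cubic resolvent. We determine the scroll invariants for which all, some, or none of the curves are extendable. For large $g$ we also find the greatest Gaussian corank of a non-extendable curve.

## 0. Introduction

Let $C\subset\mathbb P^{g-1}$ be a canonical curve, that is, a smooth non-hyperelliptic complex curve embedded by $K=K_C$. It is *extendable* if it is a hyperplane section of a surface in $\mathbb P^g$ other than a cone. Write $\Phi_K:\wedge^2\Gamma(K)\to\Gamma(K^3)$ for the Gaussian map, and consider the assertion

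$$C\text{ is extendable}\iff\Phi_K\text{ is not surjective}.\tag{W}$$

Wahl [W2, Theorem 7.1] proved (W) when $g\ge8$, $\operatorname{Cliff}(C)\ge3$ and

$$H^1(\mathcal I_C^2(k))=0,\qquad k\ge3.\tag{$*$}$$

Arbarello, Bruno and Sernesi [ABS] verified $(*)$ when $g\ge11$ and $\operatorname{Cliff}(C)\ge3$. Higher-dimensional extensions in that range are treated in [CDS]. Arbarello, Bruno and Lelli-Chiesa [ABL] recently weakened Wahl's hypothesis to $\operatorname{Cliff}(C)\ge2$. They retain $(*)$, which fails for tetragonal curves of genus $\ge8$.

Our first result gives the exact range of genera in which (W) needs no hypothesis.

**Corollary 4.7.** *(W) holds if $g\le16$, or the gonality of $C$ is not 4, or $C$ is bielliptic. For every $g\ge17$ it fails for some curve.*

Call $C$ *properly tetragonal* if it has gonality 4, has genus $\ge11$, and is not bielliptic. Such a curve lies on a threefold scroll with invariants $e_1\ge e_2\ge e_3$, where it is cut out by two conic bundles with invariants $b_1\ge b_2$. These five integers form its *type*. Put $n=b_1-b_2$. The singular conics through the fibres of $C\to\mathbb P^1$ are parametrized by a curve $D$ on the ruled surface $Y=\mathbb F_n$. On $D$ there is a natural rank one sheaf $L$, with a squaring map to $\mathcal O_D(-2K_Y)$. The replacement for (W) is:

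**Theorems 2.4 and 3.2.** *If $C$ is properly tetragonal, then $(\operatorname{Coker}\Phi_K)^*\cong\Gamma(L)$, a space of dimension at least 9. The curve is extendable if and only if, for some non-zero $s\in\Gamma(L)$, the square $s^2$ is the restriction of a section $B\in\Gamma(Y,-2K_Y)$.*

The extension is a K3 surface exactly when the curve $B=0$ has simple singularities (Proposition 3.3). K3 surfaces are allowed rational double points throughout.

**Theorem 4.1.** *Fix the type of a properly tetragonal curve.*

(a) *If $e_1\ge b_2$ or $g=15$, every curve of this type is extendable.*

*Suppose instead that $e_1<b_2$ and $g\ne15$.*

(b) *If $n\ge5$, or if $n=4$ and $b_2$ is odd, no curve of this type is extendable.*

(c) *In the remaining cases, the extendable curves form a non-empty proper closed subset of the irreducible family of curves of this type. This subset is the closure of the set of K3 hyperplane sections in the family.*

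There is also a sufficient condition, valid for all curves, which involves only the Gaussian.

**Theorem 5.1.** *A canonical curve with $\operatorname{corank}\Phi_K>(g+3)/2$ is extendable. For $g\ge156$, the greatest corank of a non-extendable curve is $(g-9)/2$ if $g$ is odd, and $(g-12)/2$ if $g$ is even.*

We do not determine this maximum for $17\le g<156$.

The closest earlier work on tetragonal curves is that of Brawner [B] and Stevens [St]. They study complete intersection surfaces on four-dimensional scrolls, and the bound $n\le4$ is found there. Our Lemmas 4.3 and 4.4 overlap their classification. Stevens computes the deformations of the cone in coordinates and obtains quadratic base equations. He describes the extensions which exist when $e_1\ge b_2$, finds 256 K3 extensions of the general tetragonal curve of genus 15, and notes that obstructions occur in higher genus. The failure of (W) for a general tetragonal curve of large genus is to be expected from this and from the moduli counts of Ciliberto and Lopez [CL]. Stevens leaves open which property of a curve accounts for an extension. Theorem 3.2 answers that question, and Theorem 4.1 settles every type.

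The curve $D$ comes from Recillas's construction [R]. The use of a bordered symmetric determinant to produce contact curves goes back to Hesse; compare [Ca].

Section 1 deduces (W) for all curves which are not properly tetragonal, using known results and specialization. The Gaussian of a tetragonal curve is computed in §2, and the obstruction in §3. Theorems 4.1 and 5.1 occupy the last two sections.

## 1. Extensions and specialization

(1.1) Put $V=\Gamma(K)$ and $P=\operatorname{Sym}V$. Let $A=P/I$ be the canonical ring and $N$ the normal bundle of $C$. An *extension* of $C$ is an integral surface $S\subset\mathbb P^g$ with $S\cap\{t=0\}=C$ as schemes.

We have $H^1(\mathcal I_S(k))=0$ for $k\le0$, and hence for all $k$ by projective normality of $C$. So extensions are the same as flat graded deformations $P[t]/J$ of $A$ over $\mathbb C[t]$. In particular $S$ is normal, $\omega_S\cong\mathcal O_S$, and $h^1(\mathcal O_S)=0$.

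Two extensions are *equivalent* if they differ by a substitution $z\mapsto z+tv$ with $v\in V^*$. Since $C$ is not a cone, the extensions which are cones are those equivalent to $J=I[t]$.

The first-order part of an extension is a section of $N(-1)$. Its class lies in

$$T=\Gamma(N(-1))/V^*\cong(\operatorname{Coker}\Phi_K)^*$$

(see [W2, 1.6]). Two extensions which agree modulo $t^k$ differ modulo $t^{k+1}$ by a section of $N(-k)$. Thus, if $\Gamma(N(-2))=0$, an extension is determined up to equivalence by its class in $T$.

For every canonical curve, $T=0$ implies that $C$ is not extendable ([W1], [Lv]). Only the converse is at issue in (W).

**Lemma 1.2.** *Extendability is a closed condition in a family of canonical curves.*

*Proof.* Work locally on the base. The $I_k$ are subbundles of the $P_k$, and the ideals are generated in degrees $\le4$. Choose complements $A'_k$ to the $I_k$. An extension is determined by the unique lifts

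$$f+\varphi(f)\in J,\qquad f\in I_k,\quad k\le4,\quad\varphi(f)\in\bigoplus_{j\ge1}t^jA'_{k-j}.$$

An arbitrary collection of such linear maps $\varphi$ generates an ideal $J_\varphi$. This ideal gives a flat deformation exactly when $\dim(J_\varphi)_k\le\dim I[t]_k$ for all $k$, which is a closed condition.

Translation by $v$ adds $f\mapsto\partial_vf\bmod I$ to the coefficient of $t$ in $\varphi$. These maps form a subbundle of rank $g$, since no fibre is a cone. Require the coefficient of $t$ to lie in a fixed complement of this subbundle. Then each equivalence class has one representative, and the cone is represented by $\varphi=0$.

The representatives form a closed subset of a vector bundle. It is stable under $t\mapsto\lambda t$, which acts with positive weights. Its weighted projectivization is proper over the base, and its image is the extendable locus. ∎

**Proposition 1.3.** *(W) holds unless $C$ is properly tetragonal.*

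*Proof.* The general curve of genus $\le9$ is a K3 hyperplane section [M]. In genus 10, the locus where $\Phi_K$ is not surjective is the closure of the locus of K3 sections [CU]. Lemma 1.2 therefore settles $g\le10$.

If $g\ge11$ and the gonality is at least 5, then $\operatorname{Cliff}(C)\ge3$, and (W) holds by [W2] and [ABS].

It remains to extend trigonal and bielliptic curves of genus $\ge11$, which is done by classical constructions. Note that every rational curve on a cone over $C$ is a line.

A trigonal curve is a divisor $f=0$ of class $3H-(g-4)R$ on a smooth scroll $\mathbb P(E)$ of degree $g-2$. Here $H$ is the hyperplane class and $R$ a fibre. Choose $0\ne h\in\Gamma(2H-(g-4)R)$. The surface $f+th=0$ in $\mathbb P(E\oplus\mathcal O)$ maps onto an extension of $C$. It contains irreducible rational plane cubics, so is not a cone.

A bielliptic curve is a quadric section $Q=0$ of an elliptic cone $\Sigma$. The equation $t^2=Q$ on the cone over $\Sigma$ defines an extension, which contains smooth conics. ∎

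## 2. Tetragonal curves and the Gaussian

(2.1) From now on $C$ is properly tetragonal, unless stated otherwise. Its map $\pi:C\to\mathbb P^1$ of degree 4 is unique, by the Castelnuovo–Severi inequality. By [S, §6] (see also [W2, 5.5]), there are bundles

$$E=\bigoplus_{i=1}^3\mathcal O(e_i),\quad\deg E=g-3,\qquad F=\mathcal O(b_1)\oplus\mathcal O(b_2),\quad\deg F=g-5,$$

with $e_3\ge1$ and $b_2\ge1$, such that $C$ is the zero scheme on $X=\mathbb P(E)\subset\mathbb P^{g-1}$ of a map

$$q=(Q_1,Q_2):F\to S^2E.$$

Thus $Q_k$ has class $2H-b_kR$, where $R$ always denotes the class of a fibre over $\mathbb P^1$. We have $V=\Gamma(E)$ and $\pi_*K=E\oplus\mathcal O(-2)$. Also

$$2e_3\ge b_2,\tag{2.1.1}$$

since otherwise $C$ would contain a section of $X$.

Conversely, let $E,F$ be as above with $g\ge11$. If $q$ defines a smooth curve, then the Koszul resolution and adjunction show that it is a connected canonical curve, and it is properly tetragonal of the given type. So the curves of one type are parametrized by an open subset of $\Gamma(F^*\otimes S^2E)$.

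(2.2) Let $p:Y\to\mathbb P^1$ be the bundle of lines in $F$, with tautological subbundle $\mathcal O(-\zeta)$. Then $Y\cong\mathbb F_n$, and

$$p_*\mathcal O(\zeta)=F^*,\qquad\zeta^2=-(g-5),\qquad-K_Y=2\zeta+(g-3)R.$$

On $Y$, the map $q$ is a symmetric map $E^*\to E(\zeta)$. Its determinant $\Delta$ defines the *resolvent* $D\in|-2K_Y-\zeta|$.

The fibres of $\pi$ are curvilinear, so the two conics over a point of $\mathbb P^1$ never have a common singular point. By Bertini, each of the pencils therefore has a smooth member. Hence $D$ is finite of degree 3 over $\mathbb P^1$. It is reduced, since the general pencil has three distinct singular members.

Define $L$ on $D$, and $G=p_*L$, by

$$0\to E^*\to E(\zeta)\to L\to0,\qquad0\to E^*\to E\otimes F^*\to G\to0.\tag{2.2.1}$$

Again because there is no common singular point, $G$ is a vector bundle. It has rank 3, and

$$\chi(G)=(15-g)-(6-g)=9.$$

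If a local section $\ell$ of $E(\zeta)$ represents $s\in L$, put

$$s^2=\operatorname{adj}(q)(\ell,\ell)|_D\in\mathcal O_D(-2K_Y).$$

This is independent of $\ell$, because $\operatorname{adj}(q)\,q=\Delta$. The sheaf $L$ is torsion-free on $D$, and $q$ has corank one at each generic point of $D$. So $s\ne0$ implies $s^2\ne0$.

When $D$ is smooth, it has genus $g+1$, and $L=\eta(-K_Y)$ for a line bundle $\eta$ with $\eta^2\cong\mathcal O_D$.

Let $N_X$ be the normal bundle of the scroll. There is an exact sequence

$$0\to N'\to N\to N''\to0,\qquad N'=\pi^*F^*\otimes K^2,\quad N''=N_X|_C.$$

**Lemma 2.3.** *Restriction $\Gamma(N_X(-1))\to\Gamma(N''(-1))$ is bijective, and $\Gamma(N''(-2))=0$.*

*Proof.* Put $W=\Gamma(X,H-R)$. The determinantal equations of $X$ give

$$0\to\mathcal O_X(2R)\to W^*\otimes\mathcal O_X(H+R)\to N_X\to0.\tag{2.3.1}$$

As $\mathcal O_X(2R-H)$ has no cohomology, $\Gamma(N_X(-1))=W^*\otimes\Gamma(X,R)$.

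For $j=1,2$, consider the maps

$$W\otimes\Gamma(X,jH-R)\to\Gamma(X,(j+1)H-2R)\to\Gamma(C,(j+1)K-2R).$$

The first is onto because $E(-1)$ and $(S^jE)(-1)$ are globally generated on $\mathbb P^1$. The second is onto by the Koszul resolution, since $H^1((F\otimes S^{j-1}E)(-2))=0$.

By Serre duality on $C$, the map

$$H^1(2R-jK)\to W^*\otimes H^1(R-(j-1)K)$$

is therefore injective. Also $\Gamma(2R-jK)=0$ for degree reasons. Restricting (2.3.1) to $C$ gives

$$\Gamma(N''(-j))=W^*\otimes\Gamma(C,R-(j-1)K).$$

Both assertions follow, since $h^0(C,R)=2$. ∎

**Theorem 2.4.** *One has $\Gamma(N(-2))=0$ and $(\operatorname{Coker}\Phi_K)^*\cong\Gamma(L)$. In particular, $\operatorname{corank}\Phi_K=9+h^1(G)$.*

*Proof.* The first statement follows from Lemma 2.3 and $\Gamma(\pi^*F^*)=0$.

Let $\mathcal G$ be the cokernel, on $\mathbb P^1$, of

$$E^*\to(V^*\otimes\mathcal O)\oplus(E\otimes F^*),\qquad u\mapsto(u,q(u,\cdot)).$$

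Translations give a map $V^*\otimes\mathcal O\to\pi_*(N(-1))$, and $E\otimes F^*$ is a summand of $\pi_*(N'(-1))$. Translation by $u\in E^*$ is tangent to $X$, and gives the section $2q(u,\cdot)$ of $N'(-1)$. So $(v,\ell)\mapsto v-2\ell$ induces a diagram with exact rows

$$\begin{array}{ccccccccc}0&\to&E\otimes F^*&\to&\mathcal G&\to&(V^*\otimes\mathcal O)/E^*&\to&0\\&&\downarrow&&\downarrow&&\downarrow\\0&\to&\pi_*(N'(-1))&\to&\pi_*(N(-1))&\to&\pi_*(N''(-1))&\to&0.\end{array}$$

The left arrow is split injective with cokernel $F^*(-2)$. Hence it is bijective on $H^0$ and injective on $H^1$.

The kernel of $V^*\otimes\mathcal O_X\to N_X(-1)$ contains the pull-back of $E^*$, with quotient $\mathcal O_X(2R-H)$. So the upper right term is the direct image of $N_X(-1)$. By Lemma 2.3, the right arrow is bijective on $H^0$.

Therefore $\Gamma(\mathcal G)\cong\Gamma(N(-1))$. The sequence $0\to V^*\otimes\mathcal O\to\mathcal G\to G\to0$ now gives $T\cong\Gamma(G)=\Gamma(L)$. ∎

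## 3. Obstructions and contact curves

(3.1) Let $s\in\Gamma(L)$, and lift it to $\Gamma(\mathcal G)$. On an affine cover $\{U_i\}$ of $\mathbb P^1$, represent the lift by pairs $(v_i,\ell_i)$, with

$$v_j=v_i+u_{ij},\qquad\ell_j=\ell_i+q(u_{ij},\cdot),\qquad u_{ij}\in E^*.$$

The vectors $(x+tv_i,t)$, for $x\in E^*$, form a rank 4 subbundle $\tilde E^*$ of $(V^*\oplus\mathbb C)\otimes\mathcal O$. Dually there is an exact sequence

$$0\to\mathcal O\xrightarrow{\ t\ }\tilde E\to E\to0.\tag{3.1.1}$$

Up to sign, its class in $H^1(E^*)$ is the coboundary of $s$ in (2.2.1).

If (3.1.1) does not split, then $\tilde E$ is ample and $\mathbb P(\tilde E)\to\mathbb P^g$ is an embedding. If it splits, this map contracts one section to a point off $\{t=0\}$, and is an embedding elsewhere.

Over $U_i$, define a pencil of quadrics on $\mathbb P(\tilde E)$ by

$$\tilde q_i=q(x,x)+2t\,\ell_i(x).$$

Substitution gives $\tilde q_i-\tilde q_j=c_{ij}t^2$ with $c_{ij}\in F^*$. Modulo $t^2$, the $\tilde q_i$ define the first-order deformation of $C$ with normal field $v_i-2\ell_i$, whose class in $T$ is $s$. The class

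$$o(s)=[c_{ij}]\in H^1(F^*)$$

vanishes exactly when the $\tilde q_i$ can be corrected by multiples of $t^2$ to give a global map $\tilde q:F\to S^2\tilde E$.

Reversing the construction, every sequence (3.1.1) together with a lift $\tilde q$ of $q$ arises from some $s$.

**Theorem 3.2.** *A section $s\in\Gamma(L)$ is the class of an extension if and only if $s^2=B|_D$ for some $B\in\Gamma(-2K_Y)$. In that case $B$ is unique, and up to equivalence the extension is the image of $\{\tilde q=0\}\subset\mathbb P(\tilde E)$. It is a cone only if $s=0$.*

*Proof.* We first show that the condition on $s^2$ means $o(s)=0$. The local sections

$$B_i=-\det\tilde q_i=\operatorname{adj}(q)(\ell_i,\ell_i)$$

of $\mathcal O(-2K_Y)$ lift $s^2$. The determinant is unchanged by the unipotent changes of coordinates in (3.1), so $B_i-B_j=-c_{ij}\Delta$. Thus $\pm o(s)$ is the coboundary of $s^2$ in

$$0\to\mathcal O_Y(\zeta)\xrightarrow{\ \Delta\ }\mathcal O_Y(-2K_Y)\to\mathcal O_D(-2K_Y)\to0.\tag{3.2.1}$$

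Hence $B$ exists if and only if $o(s)=0$. It is unique because $\Gamma(F^*)=0$, and it then equals $-\det\tilde q$.

Suppose $o(s)=0$. The zero scheme of $\tilde q$ meets $\{t=0\}$ exactly in $C$. Each of its components has dimension $\ge2$, so meets $\{t=0\}$. It is therefore an integral complete intersection surface, smooth along $C$. Its image in $\mathbb P^g$ is an extension with class $s$.

Conversely, let $S$ be any extension with class $s$. We may assume that its first-order part is the chosen lift. Over $\pi^{-1}(U_i)$, both $S$ and $\{\tilde q_i=0\}$ give deformations of $C$ modulo $t^3$, and these agree modulo $t^2$. They therefore differ by a section $\nu_i$ of $N(-2)$. On overlaps,

$$\nu_i-\nu_j=\pm\pi^*c_{ij}\in N'(-2)=\pi^*F^*.$$

The images of the $\nu_i$ in $N''(-2)$ glue to a global section, which is zero by Lemma 2.3. So each $\nu_i$ lies in $\pi^*F^*$, and $\pi^*o(s)=0$. Taking the trace gives $o(s)=0$.

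The remaining assertions follow from (1.1), since $\Gamma(N(-2))=0$. ∎

When $D$ is smooth, the theorem says that $C$ is extendable exactly when some bi-anticanonical curve cuts on $D$ a divisor $2Z$ with $Z\in|\eta(-K_Y)|$.

**Proposition 3.3.** *Let $s\ne0$ and $B$ be as in Theorem 3.2. The extension $S$ is a K3 surface if and only if the curve $B=0$ is reduced, with only simple singularities.*

*Proof.* By (1.1) and the Leray spectral sequence, $S$ is a K3 surface exactly when a smooth model has $\chi(\mathcal O)=2$.

Suppose the binary quartic $B=-\det\tilde q$ has a multiple root over the generic point of $\mathbb P^1$. Then the general fibre of $\{\tilde q=0\}$ is a singular intersection of two quadrics. So $S$ is uniruled and $B$ is not reduced.

Otherwise, $\{\tilde q=0\}$ and the double cover of $Y$ branched along $B$ are genus one fibrations. By the classical theory of pencils of quadrics, they have the same Jacobian. Their smooth models therefore have the same $\chi(\mathcal O)$ [CD, Ch. V].

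The double cover itself has $\chi(\mathcal O)=\chi(\mathcal O_Y)+\chi(K_Y)=2$. Removing a double fibre from $B$ lowers this number by one. If $B$ is reduced, resolution preserves the number exactly when the singularities of $B$ are simple. ∎

## 4. Scroll invariants of extendable curves

**Theorem 4.1.** *Fix the type of a properly tetragonal curve.*

(a) *If $e_1\ge b_2$ or $g=15$, all curves of this type are extendable.*

*Suppose $e_1<b_2$ and $g\ne15$.*

(b) *If $n\ge5$, or if $n=4$ and $b_2$ is odd, none is extendable.*

(c) *Otherwise the extendable curves form a non-empty proper closed subset, in which the K3 hyperplane sections are dense.*

*Proof of* (a). If $e_1\ge b_2$, choose $0\ne\ell\in\Gamma(E\otimes F^*)\subset\Gamma(L)$, and take $B=\operatorname{adj}(q)(\ell,\ell)$.

By (3.2.1), the equation $o(s)=0$ consists of $h^1(F^*)=g-7$ homogeneous quadratic equations in at least 9 unknowns. For $g=15$ these have a non-zero solution. ∎

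(4.2) For the rest of the proof assume $e_1<b_2$. Then $3(b_2-1)\ge g-3$. As $g=2b_2+n+5$, this says $b_2\ge n+5$. Hence

$$g-15\ge3n,\qquad\text{and}\quad g-15\ge3n+2\ \text{ if $n$ and $b_2$ are even}.\tag{4.2.1}$$

Since $\Gamma(E\otimes F^*)=0$, every non-zero $s$ gives a non-split sequence (3.1.1). So $C$ is extendable exactly when $q$ lifts to a pair $\tilde q=(\tilde Q_1,\tilde Q_2)$ along a surjection $\tilde E\to E$, where

$$\tilde E=\bigoplus_{i=1}^4\mathcal O(a_i),\qquad a_1\ge\dots\ge a_4\ge1,\qquad\sum a_i=g-3.$$

Let $x_1,\dots,x_4$ be the corresponding fibre coordinates, and let $\Lambda$ be the section $x_1=x_2=x_3=0$. Put

$$y_i=2a_i-b_2,\qquad d_{ij}=(y_i+y_j)/2.$$

The $y_i$ have the parity of $b_2$, and $\sum y_i=2n+4$. The coefficient of $x_ix_j$ has degree $d_{ij}$ in $\tilde Q_2$, and degree $d_{ij}-n$ in $\tilde Q_1$.

**Lemma 4.3.** *If $\tilde q$ defines an extension, then*

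$$y_3\ge0,\quad y_2+y_4\ge0,\quad y_2\ge n,\quad y_1+y_3\ge2n,\quad\text{and}\quad y_1+y_4\ge2n\ \text{ if }y_4<0.\tag{4.3.1}$$

*Proof.* The extension is normal, so its general fibre over $\mathbb P^1$ is a smooth irreducible quartic curve. Failure of the five inequalities would mean, respectively, that:

1. both quadrics contain the line $x_1=x_2=0$;
2. both contain $\Lambda$, with differentials proportional to $dx_1$ there;
3. $\tilde Q_1$ is divisible by $x_1$;
4. $\tilde Q_1$ involves only $x_1$ and $x_2$;
5. $\Lambda$ lies on $\tilde Q_2$ and is singular on $\tilde Q_1$.

Each of these is impossible. ∎

*Proof of* (b). Combine (4.3.1) with $\sum y_i=2n+4$. If $y_4\ge0$, then $y_2+y_4\le4$. If $y_4<0$, then $y_2+y_3\le4$. In either case $n\le y_2\le4$. If $n=4$, then $y_2=4$, so $b_2$ is even. ∎

**Lemma 4.4.** *If (4.3.1) holds, a general $\tilde q$ defines a surface with only rational double points.*

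*Proof.* The property is open, so one example suffices. Take

$$\tilde Q_1=x_1(\alpha x_1+\beta x_3+\delta x_4)+\gamma x_2^2,\tag{4.4.1}$$

with general coefficients, except that $\delta=0$ when $y_4\ge0$. The required degrees are non-negative by (4.3.1).

The threefold $\tilde Q_1=0$ is singular along the curve $x_1=x_2=\beta x_3+\delta x_4=0$. Its transversal type is $A_1$ at a general point of each component. The system of all $\tilde Q_2$ is base-point-free if $y_4\ge0$, and has base locus $\Lambda$ otherwise. Away from the base locus, a general $\tilde Q_2$ therefore cuts a surface with only nodes.

Suppose $y_4<0$, and let $\mu$ be the coefficient of $x_2x_4$ in $\tilde Q_2$. Along $\Lambda$ the surface is smooth except at the zeros of $\delta\mu$, which are simple. At such a point one quadric is smooth. Restrict the other to it, and let $\tau$ be a local parameter on $\mathbb P^1$. The quadratic part of the resulting equation contains $\tau x_1$ or $\tau x_2$, but not $\tau^2$. It has rank at least 2, so the isolated singularity is of type $A_k$. ∎

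Given an extendable curve, keep $\tilde E\to E$ fixed and vary $\tilde q$. By Lemmas 4.3 and 4.4, the curve is a limit of K3 sections of the same type. Closedness is Lemma 1.2. To finish (c), we show that the extendable locus is proper and non-empty.

(4.5) *The locus is proper.* Only finitely many $\tilde E$ occur; fix one which carries an extension. Put

$$w=h^1(F^*\otimes S^2\tilde E),\qquad u=h^1(\tilde E^*\otimes\tilde E)-h^1(\tilde E^*\otimes E).$$

Then $u\ge0$, as $\tilde E$ surjects onto $E$. Writing $m(k)=\max(k-1,0)$, we have

$$w=\sum_{i\le j}\bigl(m(-d_{ij})+m(n-d_{ij})\bigr).\tag{4.5.1}$$

Consider the pairs formed by a surjection $\tilde E\to E$ and a map $\tilde q$. The group $\operatorname{Aut}\tilde E$ acts on them without changing $q$. It acts freely, since $\operatorname{Hom}(\tilde E,\mathcal O)=0$. Riemann–Roch gives

$$\chi(\tilde E^*\otimes E)=g+9,\quad\chi(\tilde E^*\otimes\tilde E)=16,\quad\chi(F^*\otimes S^2\tilde E)=40,\quad\chi(F^*\otimes S^2E)=2g+18.$$

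So the resulting $q$ form a set of dimension at most $g+33+w-u$, in a space of dimension at least $2g+18$. It suffices to prove

$$w-u<g-15.\tag{4.5.2}$$

Here $g-15>0$, by (4.2.1) and the hypothesis $g\ne15$.

Suppose first that $y_4\ge0$. If $n\le1$, then $w=0$. If $n=2$ or $3$, only the indices $33,34,44$ contribute to (4.5.1), so $w\le3(n-1)$. If $n=4$, the indices $14,23,24$ contribute at most 1 each in addition, so $w\le12$; in this case $b_2$ is even. Thus (4.2.1) gives (4.5.2).

Now suppose $y_4<0$. Then $\Lambda$ lies on the extension, so it does not lie in $\{t=0\}$. Consequently $\bigoplus_{i\le3}\mathcal O(a_i)\to E$ is injective, with torsion cokernel. This gives

$$u\ge u_0:=h^1(\tilde E^*(a_4))=\sum_{i\le3}m\bigl((y_i-y_4)/2\bigr).$$

The conditions $y_3\ge0$, $y_2+y_3\le4$, $y_2+y_4\ge0$ and equal parity leave seven triples. The table gives $u_0$, and then the value of $w$ for each $n$ allowed by $n\le y_2\le y_1$.

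| $(y_2,y_3,y_4)$ | $u_0$ | $n=0$ | $n=1$ | $n=2$ | $n=3$ | $n=4$ |
|---|---|---|---|---|---|---|
| $(1,1,-1)$ | $n+1$ | 0 | 1 | – | – | – |
| $(2,2,-2)$ | $n+3$ | 2 | 3 | 6 | – | – |
| $(2,0,-2)$ | $n+3$ | 2 | 4 | 8 | – | – |
| $(3,1,-1)$ | $n+1$ | – | 1 | 3 | 7 | – |
| $(3,1,-3)$ | $n+5$ | 4 | 6 | 9 | 13 | – |
| $(4,0,-2)$ | $n+3$ | – | 4 | 7 | 11 | 16 |
| $(4,0,-4)$ | $n+7$ | 8 | 10 | 14 | 18 | 23 |

In every entry $w-u_0<\max(1,3n)$, except in the last row for $n=0$ and $n=4$. In those two cases $n$ and $b_2$ are even, and $w-u_0\le3n+1$. So (4.2.1) again gives (4.5.2).

(4.6) *The locus is non-empty.* Let $\epsilon\in\{0,1\}$ be the parity of $b_2$. Take $y_3=y_4=\epsilon$, and choose $(y_1,y_2)$ as follows.

| | $n=0$ | $n=1$ | $n=2$ | $n=3$ | $n=4$ |
|---|---|---|---|---|---|
| $\epsilon=0$ | $(2,2)$ | $(4,2)$ | $(4,4)$ | $(6,4)$ | $(8,4)$ |
| $\epsilon=1$ | $(1,1)$ | $(3,1)$ | $(3,3)$ | $(5,3)$ | – |

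This defines an ample $\tilde E$ of degree $g-3$ which satisfies (4.3.1). By (2.1.1), $a_3\le e_3$. From $e_1\le b_2-1$ we get $2e_2-b_2\ge n+3$. Together with parity, this gives $a_1\le e_2$.

Define $\tilde E\to E$ by $x_j\mapsto l_j$, where the $l_j\in\Gamma(E(-a_j))$ are general subject to $l_1,l_2$ having no component in $\mathcal O(e_3)$. At any point of $\mathbb P^1$, the other ten entries of this $3\times4$ matrix can take arbitrary values. The rank drops in codimension 2, so the general such map is surjective.

Take $\tilde Q_1$ as in (4.4.1) with $\delta=0$. Its restriction to $X$ is

$$Q_1=\alpha l_1^2+\beta l_1l_3+\gamma l_2^2.$$

At a point where $\beta\gamma\ne0$, this conic is smooth unless $l_1,l_2,l_3$ are dependent. In the space of values of the matrix, the dependence locus has two components. On one, $l_3$ lies in the span of $l_1,l_2$; on the other, $l_1$ and $l_2$ are proportional. At a general point of either, the conic has rank 2. So rank $\le1$ occurs in codimension at least 2. At each of the finitely many zeros of $\beta\gamma$, the general conic has rank 2.

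For general $l_j$, then, $Q_1=0$ has smooth generic fibre and no fibre of rank $\le1$. Hence it has isolated singularities. The system of all $\tilde Q_2$ is base-point-free, so a general member cuts a smooth curve on this surface. That curve has the given type, and is extendable by (4.2).

This proves Theorem 4.1. ∎

**Corollary 4.7.** *For a canonical curve, (W) holds if $g\le16$, or the gonality is not 4, or the curve is bielliptic. For every $g\ge17$ it fails for some curve.*

*Proof.* By Proposition 1.3, only properly tetragonal curves are in question. If $e_1<b_2$, then $g\ge3n+15$, and $n$ is odd when $g$ is even. So $g=15$ or $g\ge17$. Theorem 4.1(a) therefore covers every type with $g\le16$.

For $g\ge17$, take $E$ and $F$ balanced. Then $2e_3\ge b_1$, so the type occurs by Bertini, and $e_1<b_2$. Its general member is not extendable by Theorem 4.1(c), although its corank is at least 9. ∎

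## 5. Curves of large corank

Put $\nu(g)=3\lfloor(g-5)/2\rfloor+3-g$. This is $(g-9)/2$ for odd $g$, and $(g-12)/2$ for even $g$.

**Theorem 5.1.** *A non-extendable canonical curve has $\operatorname{corank}\Phi_K\le(g+3)/2$. For $g\ge156$, the greatest corank of such a curve is $\nu(g)$.*

We first describe the curves with reducible resolvent.

**Lemma 5.2.** *Suppose $D$ contains a section $\sigma$ of $Y$, corresponding to $F_0\subset F$. Then there is a splitting $E=\mathcal O(a)\oplus E'$ for which $q=q_0\oplus q'$ is block diagonal. Here $F/F_0\cong\mathcal O(2a)$, so that $b_2\le2a$, and $q_0$ defines $\sigma$. The corresponding summand of $G$ is $\mathcal O(3a+5-g)$.*

*Proof.* The conics of $F_0$ have generic rank 2. Let $\mathcal O(-a)\subset E^*$ be their kernel. The surface defined by $F_0$ is singular along the corresponding section of $X$, so the smooth complete intersection $C$ misses that section. Thus evaluation $F\to\mathcal O(2a)$ is surjective, with kernel $F_0$.

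The orthogonal complement of $\mathcal O(-a)$ with respect to $F/F_0$ gives the splitting. The first block of (2.2.1) has cokernel $F_0^*(a)=\mathcal O(3a+5-g)$. ∎

*Proof of Theorem 5.1.* Let $C$ be non-extendable, with corank $c>0$. By Proposition 1.3 and Theorem 4.1, it is properly tetragonal and $e_1<b_2$. We claim that

$$c\le b_2+4.\tag{5.1.1}$$

From (2.2.1) there is an exact sequence

$$E(-b_2)\to G\to\operatorname{Coker}\bigl(Q_1:E^*\to E(-b_1)\bigr)\to0.$$

If $\det Q_1\ne0$, the first map is injective and its source has no sections. The cokernel has length $2(g-3)-3b_1=b_2+4-n$.

If $\det Q_1=0$, apply Lemma 5.2 to $F_0=\mathcal O(b_1)$, so that $2a=b_2$. The first map now has image $E'(-b_2)$, which has no sections. The cokernel is the sum of the negative bundle $\mathcal O(a-b_1)$ and a torsion sheaf of length $2(g-3-a)-2b_1=b_2+4$.

This proves (5.1.1). The first assertion follows, as $b_2\le(g-5)/2$.

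Now let $g\ge156$, and suppose $c>\nu(g)$. Then $c>g/2-6$, so $b_2>g/2-10$ by (5.1.1). Write $G=\bigoplus\mathcal O(k_i)$ with $k_1\ge k_2\ge k_3$. Since $G$ is a quotient of $E\otimes F^*$, (2.1.1) gives

$$-k_3\le b_1-e_3\le g-5-\tfrac32b_2<g/4+10.$$

If $k_2\ge0$, then $c=9+h^1(G)<g/4+18$, a contradiction. Hence $c=k_1+1$. Choose $0\ne s\in\Gamma(L(-k_1R))$, and a component $D_0$ of $D$ on which $s$ is generically non-zero. There are three cases.

*Case 1: $D_0=D$.* The non-zero section $s^2$ lies in a line bundle of degree $2g+18-6k_1$. So $c\le g/3+4$.

*Case 2: $D_0$ has degree 2 over $\mathbb P^1$.* Apply Lemma 5.2 to the residual section. Then $D_0$ has class $2\zeta+2(g-3-a)R$. Squaring the second component of $s$ by means of $\operatorname{adj}(q')$ gives a non-zero section of

$$\mathcal O_{D_0}\bigl(3\zeta+2(g-3-a-k_1)R\bigr).$$

This bundle has degree $4g-10a-4k_1$. Since $a\ge b_2/2>g/4-5$, we obtain $c<(3g+108)/8\le g/2-6$.

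*Case 3: $D_0$ is a section.* Lemma 5.2 gives $c\le3a+6-g$, with $a\le e_1\le b_2-1$. So $c\le\nu(g)$.

Each case contradicts $c>\nu(g)$.

It remains to attain the bound. Take $b_2=\lfloor(g-5)/2\rfloor$ and $e_1=b_2-1$, with $e_2+e_3=b_1+3$ and $e_2-e_3\le1$. Let $Q_1,Q_2$ be general diagonal forms. These move in base-point-free systems, so they define a smooth curve.

Its resolvent is a union of three sections $\sigma_i\in|\zeta+2e_iR|$, and $G=\bigoplus\mathcal O(3e_i+5-g)$. Only the first summand has sections, so $c=\nu(g)$. For any $s\in\Gamma(L)$, the square $s^2$ vanishes on $\sigma_2\cup\sigma_3$. A lift $B$ would be divisible by the equations of these two curves, with quotient in

$$\Gamma(Y,2\zeta+2e_1R)=\Gamma\bigl((S^2F^*)(2e_1)\bigr)=0.$$

Thus $B=0$, and so $s=0$. By Theorem 3.2, the curve is not extendable. ∎
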